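\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}{Theorem}[section]
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\Gamma}
\def\f{\frac}
\def\ka{\kappa}
\def\si{\sigma}
\def\om{\omega}
\def\Om{\Omega}
\def\wtd{\widetilde}
\def\lan{\langle}
\def\ran{\rangle}
\renewcommand{\arraystretch}{1.35}
\title{Diameter of non-simply connected symmetric spaces of type $A$ via Cartan polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the farthest points of the cut locus for the quotients of $SU(n)$, $SU(n)/SO(n)$ and $SU(2n)/Sp(n)$ by $\Z_r$. For all $n$ and $r$ we prove a sharp upper bound for the diameter and find the cases of equality. When $n/r$ exceeds an absolute constant, we determine the diameter and the farthest points exactly for every $r$. The same formulas give the covering radii of the Coxeter lattices $A_{n-1}^r$.
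\end{abstract}

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold and $p\in M$. The vectors $X\in T_pM$ for which the geodesic $\exp_p(tX)$, $0\le t\le1$, is minimizing form a star-shaped set. Its boundary is the \textit{cut locus of $p$ in $T_pM$}. The largest distance between two points of $M$ is the \textit{diameter} $d(M)$, and the points farthest from $p$ form the \textit{antipodal set} of $p$. If $M$ is homogeneous, both are determined by the longest vectors of one cut locus.

For simply connected compact symmetric spaces the cut locus was found by Crittenden \cite{Cr}; the general compact case was treated by Sakai \cite{Sa} and Takeuchi \cite{Ta}. L. Yang \cite{Y} expressed the cut locus of an irreducible space $\wtd M/\G$ through a convex part $P_\G$ of the Cartan polyhedron. He computed all the injectivity radii, and all the diameters except when
$$\wtd M=SU(n)/SO(n),\ SU(n)\ \mbox{or}\ SU(2n)/Sp(n),\qquad \G=\Z_r,\quad 2<r<n$$
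(see \cite[Remark 6.1]{Y}). The same spaces are excluded from Beyrer's description of antipodal sets \cite{Be}. The missing number is, up to scale, the covering radius of Coxeter's lattice $A_{n-1}^r$ \cite{Co}. In that form it has been computed for individual lattices: $A_9^5$ by Baranovskii \cite{Ba}, five lattices of dimensions $11$ to $17$ by Anzin \cite{A1,A2,A3}, and a longer finite list, by computer, by Dutour Sikiri\'c, Sch\"urmann and Vallentin \cite{DSV}. We know of no earlier formula for an infinite family with $2<r<n$.

The aim of this paper is to treat these spaces. Write $n=mr$ with $m,r\ge2$, and let $\mu=1,2,4$ for the three choices of $\wtd M$. Put $\nu=0$ for even $m$ and $\nu=\min(m,9)$ for odd $m$, and
\begin{equation}\label{sigma}
\si_r=\begin{cases}0&3\mid r,\\ r/3&r=2,4,\\ 5/3&r\equiv2\ (\mathrm{mod}\ 3),\ r\ge5,\\ 7/3&r\equiv1\ (\mathrm{mod}\ 3),\ r\ge7.\end{cases}
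\end{equation}
When $Ric=1/2$, we show that
\begin{equation}\label{main}
d(\wtd M/\Z_r)^2=\mu\pi^2\Big(\f{n^2}6+m^2-\f{\nu m}6-\f m{2r}\big((m-\nu)\si_r+\om\big)\Big),
\end{equation}
where $0\le\om\le16$ (for $m=3$, $0\le\om\le2r$). We find all pairs $(m,r)$ with $\om=0$; they include all pairs with $3\mid r$ and $m\ne3,5,7$. We also give $\om$ in closed form for every $r\geq3$ and every $m\ge m_0$, where $m_0$ is an absolute constant. We do not estimate $m_0$, and for $m<m_0$ the nonzero values of $\om$ are only bounded, not determined.

In Section 2 we recall Yang's theorem and turn $P_\G$ into a set of periodic functions of one variable. In Section 3 we show that its farthest points come from periodic chains of intervals. Section 4 contains the basic inequality for chains; its proof uses two standard devices of combinatorics, random rounding and discharging. In Section 5 we deduce Theorem 5.1, the first main theorem. Sections 6--7 compute $\om$ for large $m$ and lead to Theorem 7.1, the second one. In Section 8 we list the diameters.

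\section{Some results about the cut locus and $P_\G$}

Throughout, $n=mr$ with $m,r\ge2$, $h=1/m$, and $\chi\in\{0,1\}$ is the residue of $m$ modulo $2$. We write $t^\pm=\max(\pm t,0)$.

The three spaces $\wtd M$ have restricted root system $\mathfrak a_{n-1}$ with multiplicity $\mu$. We realize the roots as the forms $x_i-x_j$ on $V=\{x\in\R^n:\sum x_i=0\}$ and denote by $|x|$ the standard norm. The Cartan polyhedron $\triangle=\{x\in V:x_1\ge\dots\ge x_n\ge x_1-1\}$ is the simplex with vertices
$$e_j=(\underbrace{1,\dots,1}_j,0,\dots,0)-\f jn(1,\dots,1),$$
where $j$ is read modulo $n$. For $\G=\Z_r$ let
$$P_\G=\{x\in\triangle:|x|\le|x-e_j|\mbox{ whenever }m\mid j\},\qquad R=\max_{x\in P_\G}|x|.$$
In this normalization, Theorems 4.1 and 8.1 and Section 7 of \cite{Y} give the following.

\begin{Thm}[Yang]
Let $M=\wtd M/\Z_r=U/K$ carry the metric induced by the negative of the Killing form, so that $Ric=1/2$. The minimizing vectors at the origin form the set $Ad(K)(\pi\sqrt{-1}P_\G)$, and $\pi\sqrt{-1}x$ has squared length $2\mu\pi^2n|x|^2$. In particular $d(M)^2=2\mu\pi^2nR^2$.
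\end{Thm}

NOTATION 2.1. We call $h\Z$ the \textit{grid}. Let $\mathcal F$ be the set of $r$-periodic functions $H:\R\to\R$ such that $H\ge0$ on $\Z$, and $H(s)+s^2$ is convex and is affine between consecutive grid points. Put
$$E(H)=\int_0^r\Big(\f14H'^2-H\Big)ds.$$

\begin{Pro}
The formula $H(jh)=rh\big(|x-e_j|^2-|x|^2\big)$ defines a bijection from $P_\G$ onto $\{H\in\mathcal F:H(0)=0\}$, and
\begin{equation}\label{norm}
|x|^2=\f n{12}+\f m{r^2}E(H).
\end{equation}
The jump of $H'$ at $jh$ is $2r$ times the barycentric coordinate of $x$ at $e_j$.
\end{Pro}

Proof. Put $u_j=x_j-(n+1-2j)/(2n)$ for $1\le j\le n$, so that $u$ is $x$ minus the barycenter of $\triangle$. Then $H(jh)-H(jh-h)=-2rhu_j$. Hence $V$ corresponds bijectively to the periodic functions on the grid which vanish at $0$. The second difference of $H+s^2$ at $jh$ is $2rh(x_j-x_{j+1})$, where $x_{n+1}=x_1-1$. This proves the last assertion and shows that convexity means $x\in\triangle$. The condition $H\ge0$ on $\Z$ then means $x\in P_\G$.

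The mean of $|x-e_j|^2$ over $j$ is $|u|^2+(n^2-1)/(12n)$. Integrating over each grid cell, we get
$$E(H)=\f1{4h}\sum_j(2rhu_j)^2-h\sum_jH(jh)-\f{nh^3}{12}=r^2h\Big(|x|^2-\f n{12}\Big).\qquad\Box$$

Integer translations preserve $E$, and subtracting a positive constant increases it. So the farthest points of $P_\G$ correspond to those maximizers of $E$ on $\mathcal F$ which vanish at $0$, and every maximizer is an integer translate of one of them.

For $H\in\mathcal F$ let $\Lambda_H=(H+s^2)''$, a nonnegative measure on the grid. If $\varphi$ is periodic, continuous and piecewise affine, integration by parts over a period gives
\begin{equation}\label{var}
E(H-\varphi)=E(H)+\f12\int\varphi\,d\Lambda_H+\f14\int\varphi'^2\,ds.
\end{equation}
In particular, no other element of $\mathcal F$ lies below a maximizer.

\section{Some properties of chains of intervals}

NOTATION 3.1. A \textit{chain} is a locally finite family of intervals $[a_i,b_i]$, $a_i\le b_i$, which is invariant under translation by $r$, covers $\Z$, and has the following property: each interval has an integer endpoint, its \textit{anchor}, which lies in no other interval. No interval contains another, so we number them in such a way that $a_i$ and $b_i$ increase strictly. The pair of intervals $i,i+1$ is the \textit{junction} $i$. Put
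$$P_i(s)=(s-a_i)(b_i-s),\quad L_i=b_i-a_i,\quad G_i=a_{i+1}-b_i,\quad \ka_i=L_i+L_{i+1}+2G_i.$$
Sums over $i$ are taken over one period; thus $\sum\ka_i=2r$. At a given junction we write $L,L',G,\ka$ for $L_i,L_{i+1},G_i,\ka_i$.
\medskip

The function $P_i-P_{i+1}$ is affine with slope $-\ka_i$, and its zero $z_i$ lies strictly between the two anchors. Hence $\max_jP_j=P_i$ on $[z_{i-1},z_i]$. The \textit{function of the chain} is the element of $\mathcal F$ which agrees with $\max_jP_j$ on the grid.

\begin{Lem}
Every maximizer $H$ of $E$ on $\mathcal F$ is the function of a chain.
\end{Lem}

Proof. The chain of one-point intervals at all integers gives $-\mathrm{dist}(s,\Z)^2$ on the grid. Since $m\ge2$, (\ref{var}) shows that $H$ is negative at some grid point.

By convexity, $H$ is the maximum of the quadratic polynomials which agree with it on the grid cells. Choose a minimal $r$-periodic subfamily such that at each integer some member is nonnegative. Each member is nonnegative on an interval of length less than $r$, which is therefore disjoint from its own translates. Lower the members one after another by constants, each together with its translates, as far as the covering property allows. Each member then vanishes at an integer where all the others are negative, so we obtain a chain. Its function is at most $H$, hence equal to $H$. $\Box$
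\medskip

For each junction put
\begin{equation}\label{QN}
Q=\ka+\f\ka4(L^2+L'^2)-\f{\ka^3}{12},\qquad N=h\ka^2\theta(1-\theta),
\end{equation}
where $\theta$ is the fractional part of $mz_i$. Let $W=m\sum(Q_i+N_i)$.

\begin{Lem}
The function $H$ of a chain satisfies $4E(H)=2r-hW$. Consequently
\begin{equation}\label{RW}
R^2=\f n{12}+\f n{2r^2}-\f{\min W}{4r^2},
\end{equation}
where the minimum is taken over all chains.
\end{Lem}

Proof. A primitive of $P_i'^2-4P_i$ is $\f16P_i'^3+2P_iP_i'$. At $z_i$ we have $P_{i+1}'=P_i'+\ka$ and $4P_i=4P_{i+1}=L^2-P_i'^2=L'^2-P_{i+1}'^2$. So the two boundary terms at $z_i$ add up to $\ka-Q$, and $4E(\max P_j)=2r-\sum Q_i$.

The difference $\varphi=H-\max P_j$ vanishes on the grid. On the cell containing $z_i$ it is a tent with slopes $\ka(1-\theta)$ and $-\ka\theta$, so $\int\varphi'^2=N_i$ there. It is zero on the other cells. Now apply (\ref{var}), (\ref{norm}) and Lemma 3.1. $\Box$
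\medskip

If a period contains at least two intervals, differentiation of (\ref{QN}) gives
\begin{equation}\label{der}
\f{\partial}{\partial b_i}\sum_jQ_j=P_{i-1}(a_i)-P_{i+1}(a_i).
\end{equation}
By this formula and its mirror image, the polynomial $\sum Q_j$ is affine in each endpoint separately. We need two more forms of $Q$. If $G=-g$, then
\begin{equation}\label{Qbad}
Q=\ka+\f{(L^3-g^3)+(L'^3-g^3)}6+g(L-g)(L'-g).
\end{equation}
If $G=1$ and $k=L+1$, $k'=L'+1$, then $\ka=k+k'$ and $Q$ equals
\begin{equation}\label{q}
q(k,k')=\f{k(k-3)^2+k'(k'-3)^2}6+\f{(k-k')^2}2.
\end{equation}

A \textit{word} is a chain with integer endpoints and all $G_i=1$. Up to translation it is a cyclic sequence of positive integers $k_i=L_i+1$, its \textit{letters}, with sum $r$. We call the words $3^j$, $2\,3^j$, $2\,2\,3^j$ and $4\,3^j$ \textit{optimal}; here $3^j$ stands for $j\geq0$ letters $3$.

\begin{Lem}
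(i) The number $q(k,k')-(k+k')/6$ is $-1$ for the pair $(3,3)$, is $0$ for $(2,2)$, $(2,3)$, $(3,4)$, $(4,4)$ and their reverses, and is at least $1$ otherwise.

(ii) An optimal word has $\sum Q_i=\si_r$. Any other word has $\sum Q_i\ge\si_r+\f16$.
\end{Lem}

Proof. (i) follows from $k(k-3)^2-k=k(k-2)(k-4)$.

For (ii), write $\sum Q_i=\f13\sum k_i(k_i-3)^2+\f12\sum(k_i-k_{i+1})^2\in\f16\Z$. The case $3\mid r$ is clear. The letters $1,2,3,4$ contribute $\f43,\f23,0,\f43$ to the first sum, and larger letters at least $\f{20}3$. So the first sum is at least $\f23$ if $r\equiv2$, and at least $\f43$ if $r\equiv1\pmod3$. For a nonconstant word the second sum is at least $1$, and both bounds are attained exactly by the optimal words. A constant word with letter $k\ne3$ gives $r(k-3)^2/3\ge r/3$, and $r/3>\si_r$ unless $r=2,4$. $\Box$

\section{The basic inequality for chains}

Put $\eta=\nu h\in[0,1]$ and $B=\eta r/3+(1-\eta)\si_r$. We shall prove $hW\ge B$, with a remainder.

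Each interval of a chain has at most one endpoint outside $\Z$, which we call its \textit{free end}. A \textit{rounding} moves every free end, periodically, to one of the two nearest integers. In a rounding the sequences $a_i,b_i$ are nondecreasing and $G_i\le1$. A junction of a rounding is
\begin{itemize}
\item \textit{null} if $\ka=0$, that is, if its intervals coincide (then $Q=0$);
\item \textit{bad} if $\ka>0$ and $G\le0$;
\item \textit{good} if $G=1$, and \textit{perfect} if moreover $L=L'=2$.
\end{itemize}
A rounding without bad junctions is regarded as a word, by deleting repeated intervals.

Two consecutive intervals are \textit{twins} if they coincide in some rounding. They then have the form $[a,b-\epsilon]$, $[a+\epsilon',b]$ with anchors $a,b$ and $0<\epsilon,\epsilon'<1$. The \textit{base} is the rounding in which all twins coincide and all other free ends move into their own intervals. Let $\delta$ be the total distance, over a period, from the free ends to their positions in the base.

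In a given rounding, an interval is \textit{excited} if it differs from its base position. An excited interval which is not a twin has grown and meets its neighbor. An excited twin has become shorter by $1$. Hence:
\begin{quote}
$(*)$ The junction at the free end of an excited interval is bad, except when it joins two excited twins of base length $1$. In that case it is good and $L=L'=0$.
\end{quote}

\begin{Pro}
Every chain satisfies $hW-B\ge\delta/60$. If its base is not an optimal word, then also $hW-B\ge(1-\eta)(1-\delta)/6$. If $hW=B$, the chain is a word.
\end{Pro}

Proof. \textit{Step 1: a concave lower bound for $N$.} Let $I$ be the set of junctions which are perfect in the base. For $i\in I$, translate so that the base intervals are $[-2,0]$ and $[1,3]$. Write $P_i-P_{i+1}=3-6s+D(s)$ and $s_\pm=(1\pm h)/2$, and put
$$\wtd N_i=\eta-\f\nu3\big(D(s_+)^++D(s_-)^-\big).$$
For $i\notin I$ put $\wtd N_i=0$. We claim that $N_i\ge\wtd N_i$. Only the case of odd $m$ and $i\in I$ needs proof. Then $s_\pm$ are consecutive grid points. If $3h+D(s_-)$ and $3h-D(s_+)$ are both positive, $N_i$ is $m$ times their product, so
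$$N_i\ge9h-3D(s_+)^+-3D(s_-)^-.$$
Otherwise the right side is at most $0$ and the inequality still holds. Multiplying it by $\nu/9\le1$ proves the claim.

Suppose that a period contains only one interval. The base is the one-letter word $r$, and $Q=q(r,r)+r\delta(2r-2+\delta)$. For $r\ne3$ the proposition follows from $q(r,r)\ge r/3$ and Lemma 3.3. For $r=3$ we have $D=\pm3\delta$, so $Q+N\ge\eta+3\delta$. From now on a period contains at least two intervals.

By (\ref{der}), $\Phi=\sum(Q_i+\wtd N_i)$ is concave in each endpoint. Round the free ends independently at random, preserving their means. Then $hW$ is at least the mean of $\Phi$. The number $v$ of excited intervals in a period has mean $\delta$, and the base occurs with probability at least $1-\delta$. So it suffices to prove, for every rounding, that
\begin{equation}\label{goal}
\begin{array}{ll}
\Phi-B\ge v/60;&\\
\Phi-B\ge(1-\eta)/6&\mbox{unless the rounding is an optimal word};\\
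\Phi-B>0&\mbox{if there is a bad junction}.
\end{array}
\end{equation}

\textit{Step 2: the values of $\wtd N$.} Let $i\in I$. If the left interval is excited, it is $[-1,0]$ (for a twin), $[-3,0]$ or $[-2,1]$, and it contributes $s$, $-s$ or $s+2$ to $D$. If the right one is excited, it is $[1,2]$, $[1,4]$ or $[0,3]$, and it contributes $s-1$, $1-s$ or $s-3$. Note that $\f\nu3s_\pm\le\f32+\f\eta6\le\f53$.

For a good junction we obtain $\wtd N\ge0$ if $L=L'$. If $L\ne L'$, then $\wtd N$ is at least $-\f32$ times the number of its excited intervals. The bad junctions in $I$ are, up to reflection, the following; the last row will be explained in Step 4.
\begin{equation}\label{badI}
\begin{array}{c|cccc}
(L,L',G)&(3,2,0)&(3,1,0)&(3,3,0)&(3,3,-1)\\\hline
\ka&5&4&6&4\\
Q&65/6&26/3&15&50/3\\
\wtd N\ge&-15/2&-6&-9&0\\
Y\ge&11/6&7/6&9/2&41/3
\end{array}
\end{equation}

\textit{Step 3: payments.} Give each junction the amount $Q+\wtd N$ and make the following payments. A payment across an interval comes from the junction at its other end.

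(a) A good junction in $I$ with $L\ne L'$ receives $\f32$ across each of its excited intervals. These have length $1$ or $3$.

(b) A perfect junction outside $I$ receives $\eta$ across one of its excited intervals. This has length $2$.

By $(*)$ the payer is always a bad junction, at the free end of the interval concerned.

Suppose that a pair of twins of base length $2$ contains an excited interval, and that a payment (a) is made across each excited member of the pair. Put both twins in base position. At the junction between them $Q$ drops by $\f{13}6$ or $\f73$, according as one or both were excited. At each receiving junction $Q$ drops by at least $\f56$, and $\wtd N$ rises by at most $\f53$. Thus $\Phi$ drops by at least $\f23$ and $v$ by at most $2$, so (\ref{goal}) for the new rounding implies it for the old one. By induction on $v$ we may assume that no such pair exists. Then a junction pays across an interval of length $1$ only if it is of type $(1,1,0)$, and it does so at most once.

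\textit{Step 4: what remains at a junction.} Consider a junction which is neither null nor perfect. Let $Y$ be its amount after the payments (a), and let $p$ be the number of payments (b) that it makes. Call it \textit{special} if it is bad or $L=L'=0$. We claim:

(i) $Y-p\ge\ka/6$, and $Y-p\ge\ka/6+\f12$ if the junction is special;

(ii) $Y\ge\f56$ if $L\ne L'$;

(iii) if the junction is bad and $d$ of its two intervals have length different from $2$, then $Y+\f56d\ge\f52$.

A good junction has $Y\ge Q$ and $p=0$, so Lemma 3.3(i) applies. A bad junction in $I$ has $p=0$ and pays at most $\f32$, or at most $3$ in the last column of (\ref{badI}). This gives the last row of (\ref{badI}), and the claims follow.

Now take a bad junction outside $I$, with $L\le L'$. Here $0\le g\le L$ and $g<L'$ in (\ref{Qbad}).
\begin{itemize}
\item If $L'=1$, it is $(0,1,0)$ with $Y=\f76$, or $(1,1,0)$ with $Y\ge\f73-\f32=\f56$. In both cases $p=0$.
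\item If $L'=2$, it makes no payment (a). For $L<2$ we have $Q-\ka/6\ge2$ and $p\le1$. For $L=2$ we have $Q-\ka/6\ge4$ and $p\le2$.
\item If $L'\ge3$, then $Q-\ka/6\ge4$, $Y\ge Q-\f32d$ and $p\le2-d$.
\end{itemize}
In each case (i)--(iii) hold.

\textit{Step 5: summation.} Let $T$ be the sum of the numbers $Y$, let $X$ be half the number of special junctions, and let $n_0$ be the number of perfect ones. A perfect junction has $\ka=6$ and ends with the amount $\eta$. So $\Phi=\eta\big(n_0+\sum(Y-p)\big)+(1-\eta)T$, and (i) gives
\begin{equation}\label{sum}
\Phi-B\ge\eta X+(1-\eta)(T-\si_r).
\end{equation}
By (i) and $(*)$ we also have $T\ge X\ge v/4$.

If the rounding is an optimal word, then $X=v=0$ and $T\ge\si_r$. In all other cases $T\ge\si_r+\f16$. Indeed, if there is no bad junction, this is Lemma 3.3(ii). If there is a bad junction but no perfect one, (i) gives $T\ge r/3+\f12$. If there are both, walk from a bad junction in each direction to the first perfect one. On each side where the length differs from $2$ we pass a junction with $L\ne L'$, so (ii) and (iii) give $T\ge\f52$.

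Finally, $\max(\f16,\f v4-\f73)\ge\f v{60}$. Therefore (\ref{sum}) implies (\ref{goal}). $\Box$

\section{The sharp bound for the farthest points of $P_\G$}

NOTATION 5.1. The \textit{excess} of a chain is $W-mB$, and $\om=\om(m,r)$ is the least excess of a chain. For a positive integer $\ell$ put $f_\ell(w)=\lan w\ran(\ell-\lan w\ran)$, where $\lan w\ran\in[0,\ell)$ is the residue of $w\in\R$ modulo $\ell$.
\medskip

At a junction $(k,k')$ of a word, with $\ell=k+k'$, we have $z_i=b_i+k'/\ell$ and $mN=f_\ell(mk')$. So the excess of a word is
\begin{equation}\label{word}
(m-\nu)\Big(\sum Q_i-\si_r\Big)+\sum\Big[\nu\Big(q(k,k')-\f\ell6\Big)+f_\ell(mk')\Big].
\end{equation}
By Lemma 3.3, the square bracket has the values
$$\begin{array}{c|c|c|c|c|c}
(3,3)&(2,2)&(4,4)&(2,3)&(3,4)&\mbox{other pairs}\\\hline
9\chi-\nu&4\chi&16\chi&f_5(3m)&f_7(3m)&\ge\nu
\end{array}$$
All terms of (\ref{word}) are thus nonnegative, and we arrive at the first main theorem.

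\begin{Thm}
For all $m,r\ge2$ and $n=mr$,
\begin{equation}\label{R}
R^2=\f n{12}+\f n{2r^2}-\f\nu{12r}-\f{(m-\nu)\si_r+\om}{4r^2},
\end{equation}
where $0\le\om\le16$ if $m\ne3$, and $0<\om\le2r$ if $m=3$. For $m=5,7$, we have $\om=0$ if and only if $m\mid r$. For $m\ne3,5,7$, we have $\om=0$ if and only if one of the following holds:

(a) $3\mid r$;

(b) $r=2$ or $4$, and $m$ is even;

(c) $r\equiv2\pmod3$, $r\ge5$, and $5\mid m$;

(d) $r\equiv1\pmod3$, $r\ge7$, and $7\mid m$ or $10\mid m$.

\noindent When $\om=0$, the farthest points of $P_\G$ are given by the words for which (\ref{word}) vanishes.
\end{Thm}

Proof. Formula (\ref{R}) is (\ref{RW}). By Proposition 4.1, $\om\ge0$ and a chain of excess zero is a word.

If $m>\nu$, a word has excess zero exactly when it is optimal and all its brackets vanish. This gives (a)--(d). If $m=\nu$, only the brackets matter. For $m=9,7,5$ the only pair with zero bracket is $(3,3)$, $(3,4)$, $(2,3)$ respectively, up to order, and for $m=3$ there is none. This gives the remaining assertions about $\om=0$.

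For $m\ne3,5,7$, the optimal word in the letters $2,3$ has excess at most $6+6+4$. For $m=5$, write $r=5i+r'$ with $r'\in\{0,2,3,4,6\}$. Start from $(2\,3)^i$ and add at most two letters $2$ or at most two letters $3$, next to equal letters; the excess is at most $8$. For $m=7$, the word $(4\,3)^i3^j$ with $j\le6$ has excess $2j$. This covers all $r$ except $2,4,5,8,11$, where an optimal word has excess at most $12$. For $m=3$, every bracket of a word in the letters $2,3$ is at most $\ell$, so $\om\le2r$. $\Box$

\section{Some computation on tilted words}

When $\om>0$ the best chain need not be a word. This section prepares the treatment of that case.

Extend each interval of a word by $h\alpha_i$ to the left and by $h\beta_i$ to the right, where $\alpha_i,\beta_i\ge0$ and $\alpha_i\beta_i=0$. We say that the letter has a \textit{tilt} of size $\alpha_i+\beta_i$. The junction at the extended end is the \textit{front} of the tilt, and the other one is its \textit{back}. Put $\tau_i=\beta_i-\alpha_i$ and $\|\tau\|=\sum|\tau_i|$. At a junction $(k,k')$, with primes for the right letter, put
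$$\ell=k+k',\qquad u=\f{(\ell-1)(k\beta-k'\alpha')+k\beta'-k'\alpha}\ell.$$
Then $\ka=\ell+h(\alpha-\beta+\beta'-\alpha')$ and $mz_i\equiv mk'/\ell+u/\ka\pmod1$. Integrating (\ref{der}), we find for a tilted optimal word that $W=m\si_r+\Om_h(\tau)$, where
\begin{equation}\label{Om}
\begin{split}
\Om_h(\tau)=\sum\Big[&(\ell-1)(k\beta+k'\alpha')-k\beta'-k'\alpha+\f{\ka^2}{\ell^2}f_\ell\Big(mk'+\f{\ell u}\ka\Big)\\
&+h\big(k\beta\beta'+k'\alpha\alpha'-(\ell-1)\beta\alpha'-\alpha\beta'\big)\Big].
\end{split}
\end{equation}
For a one-letter word this follows directly from (\ref{QN}).

Let $\Om_0$ be obtained by putting $h=0$ and keeping the residues of $mk'$ modulo $\ell$. It is the sum of a linear \textit{cost} for each tilt and a term $f_\ell(mk'+u)$ for each junction. A tilt \textit{pushes} the arguments $mk'+u$ at its front and back in its own direction. The next table gives the cost and the pushes per unit of tilt. The tilted letter is the middle one and its front is on the right.
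$$\begin{array}{c|ccc|cccc|cccc}
&333&233&433&332&232&334&434&323&223&322&343\\\hline
\mbox{cost}&12&13&11&9&10&15&14&5&6&3&21\\
\mbox{front}&\f52&\f52&\f52&\f{12}5&\f{12}5&\f{18}7&\f{18}7&\f85&\f85&\f32&\f{24}7\\
\mbox{back}&\f12&\f25&\f47&\f12&\f25&\f12&\f47&\f35&\f12&\f35&\f37
\end{array}$$

We consider words consisting of a \textit{core} $2$, $22$ or $4$ and $j\ge1$ letters $3$. From now on $\ell=5$ for the first two cores and $\ell=7$ for the third, unless another junction is specified. Let $\rho\in\{0,\dots,\ell-1\}$ be the residue of $3m$ modulo $\ell$, and let $\lambda=3(\ell-1)/\ell$.

The two junctions at the ends of the core are the \textit{boundaries}. We measure their arguments outward from the core, so both equal $\rho$ at $\tau=0$. Let $t_1,t_2\ge0$ be the tilts of letters $3$ whose fronts are the two boundaries; if $j=1$, then $t_1t_2=0$. Tilts whose front is a junction $(3,3)$ are \textit{remote}. Put $F=\Om_0-9\chi(j-1)$.
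\medskip

NOTATION 6.1. Define $\tau^h$ as follows. All tilts not mentioned are zero, and $\tau^h=0$ outside the three cases.

(A) Let $\rho=1$, and let $m$ be even if the core is $22$. If $j=2$, or if $j\ge3$ and $m$ is odd, then $t_1=t_2=\ell/(3\ell-3+h)$.

(B) Let the core be $22$ and $\rho=4$. Both letters $2$ tilt outward by $t=5/(8+h)$.

(C) Let the core be $22$, $m$ odd and $\rho\in\{1,2\}$. The letter $2$ at the first boundary tilts inward by $y=4/(3+h)$. Moreover
$$t_1=\f{5\rho-(3-h\rho)y}{12+h\rho}\ \mbox{ unless }(\rho,j)=(2,1),\qquad t_2=\f5{12+h}\ \mbox{ if }\rho=1,\ j\ge2.$$

\begin{Lem}
The minimizers of $F$ are $\tau^0$ and its mirror image. There is an absolute constant $c>0$ such that $F(\tau)\le\min F+\f13$ implies $F(\tau)-\min F\ge c\|\tau-\tau^*\|$ for one of these minimizers $\tau^*$.
\end{Lem}

Proof. For every $\ell$, the function $f_\ell$ is even, $\ell$-Lipschitz and subadditive, and it is concave between consecutive zeros. Comparison with chords gives
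\begin{equation}\label{chord}
f_\ell(w+u-u')\ge f_\ell(w)-\lan w\ran u-\lan-w\ran u'\qquad(u,u'\ge0).
\end{equation}

Assume $F(\tau)\le\min F+\f13$. Unless the word is $4\,3$, we have
\begin{equation}\label{small}
t_1,t_2<1.1.
\end{equation}
Indeed, with $\xi=\lambda t_1$, deleting $t_1$ lowers $F$ by at least $\ell\xi-f_\ell(\xi)-6t_1\ge\xi\min(\xi,3)-6t_1$. This exceeds $\f13$ when $t_1\ge1.1$.

Apply (\ref{chord}) with $w$ equal to the argument produced by the tilts which are not remote. At the front of a remote tilt, measured in its direction, $\lan w\ran\le3.55$ by (\ref{small}). So the tilts $333$ and $233$ have net coefficient at least $15-\f52\cdot3.55-6=\f18$, after their effects at both ends are subtracted from the cost. The tilt $433$ has net coefficient at least $2$ before its effect at the back is subtracted. For the cores $2$ and $22$ we may therefore delete all remote tilts.

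Without remote tilts, the junctions $(3,3)$ contribute $9\chi(j-1)+Z$ to $\Om_0$, where
$$Z=\begin{cases}3(1-\chi)(t_1+t_2)-\f14(t_1^2+t_2^2)&j\ge3,\\ 3(1-\chi)|t_1-t_2|-\f14(t_1-t_2)^2&j=2.\end{cases}$$

CASE I. The core is $4$ and $\rho\ne1$.

Apply (\ref{chord}) at every junction, with $w$ the argument at $\tau=0$. The net coefficients of the tilts $333$, $433$, $334$, $434$, $343$ are at least
$$3,\qquad\tfrac1{14},\qquad\tfrac9{14},\qquad14-\tfrac{18}7\lan-\rho\ran-\tfrac47\rho,\qquad21-\tfrac{24}7\rho-\tfrac37\lan-\rho\ran.$$
They are positive, except that the fourth vanishes for $\rho=2$ and the fifth for $\rho=6$. For a nonzero tilt of these two kinds, equality in (\ref{chord}) would require the front and back pushes to be $2,5$ or $1,6$. This is impossible, since the back push is the smaller one. So $0$ is the only minimizer.
\medskip

CASE II. $\rho=1$, and $m$ is even if the core is $22$.

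Discard the term of the junction $(2,2)$, if there is one; it vanishes when the core is not tilted. Let $j\ge2$. At the boundaries use
$$f_\ell(1-\lambda t_i+u-u')\ge(\ell-1)(1-\lambda t_i)^+-u-(\ell-1)u'.$$
The tilts $323$, $223$, $322$, $343$ get net coefficients $1,\f{22}5,\f35,15$, and $433$ gets more than $1$. What remains is
$$(3\ell-6)(t_1+t_2)+(\ell-1)\big((1-\lambda t_1)^++(1-\lambda t_2)^+\big)+Z.$$
This increases in $t_i$ for $t_i\ge1/\lambda$. On $[0,1/\lambda]^2$ it equals $2(\ell-1)-\f3\ell(t_1+t_2)+Z$. Its only minimizer is $(0,0)$ if $m$ is even and $j\ge3$, and $(1/\lambda,1/\lambda)$ otherwise. At these points it agrees with $F$.

Let $j=1$ and, by symmetry, $t_2=0$. The cost of $t_1$ is $2\ell t_1$, which at a minimizer is at most $F(0)=2(\ell-1)$. So its back push $\zeta=(\ell-3)t_1/\ell$ is less than $\f12$. At the second boundary use instead (\ref{chord}) with $w=1+\zeta$, and $f_\ell(1+\zeta)\ge\ell-1+(\ell-3)\zeta$. The core tilts keep net coefficients at least $\f15$, and $t_1$ gets $6/\ell$. So $0$ is the only minimizer.
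\medskip

In the next two cases $\ell=5$. Let $w_1,w_2$ be the boundary arguments produced by the core tilts alone. The cost of $t_i$ together with its effect at the back is at least $8t_i=\f{10}3\lambda t_i$. Hence $t_i$ and its boundary contribute at least $g(w_i)$, where
$$g(w)=\min_{\xi\ge0}\Big(\tfrac{10}3\xi+f_5(w-\xi)\Big)=\lan w\ran\min\Big(5-\lan w\ran,\tfrac{10}3\Big).$$
The function $g$ is concave between multiples of $5$. If $\lan w\ran=0$ or $\lan w\ran>\f53$, the minimum is attained only at $\xi=0$. This will hold at the minimizers of the lower bounds below, so they are also the minimizers of $F$, with $t_1=t_2=0$.
\medskip

CASE III. The core is $2$ and $\rho\ne1$.

If the core has tilt $t$, then $F\ge5t+g(\rho+\f85t)+g(\rho-\f35t)$. For $\rho=0$ the only minimizer is clearly $t=0$. For $\rho=2,3,4$ the values at $t=0$ are $12,12,8$. The values at the first break point $t=\f58(5-\rho)$ are $\f{295}{24},\f{199}{16},\f{519}{64}$, which are larger. From the next break point on, $5t>12$. By concavity, $t=0$ is the only minimizer.
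\medskip

CASE IV. The core is $22$, $\rho\ne1$, and $\rho\ne2$ if $m$ is odd.

Here $F\ge a(w_1)+a(w_2)+f_4\big(2\chi+b(w_1)-b(w_2)\big)$, where
$$a(w)=g(w)+\tfrac{15}4(w-\rho)^++5(w-\rho)^-,\qquad b(w)=\tfrac5{16}(w-\rho)^+-\tfrac52(w-\rho)^-.$$
Comparing the values on $\{\rho\}\cup5\Z$, we see that $a$ has a unique minimizer. It is $\rho$ for $\rho=0,2,3$, and it is $5$ for $\rho=4$. This settles even $m$.

For odd $m$, the conditions $w_i\in\{\rho\}\cup5\Z$ and $b(w_1)-b(w_2)\in2+4\Z$ cut the plane into polygons on which the lower bound is concave. So it suffices to compare vertices. For $\rho=0,3,4$ we have $F(\tau^0)=4,16,\f{23}2$, so a minimizer satisfies $a(w_i)\le4,10,\f{31}4$ respectively. For $\rho=0$ this gives $-\f45<w_i\le\f{16}{15}$, and only the vertex $(0,0)$ remains. For $\rho=3,4$ it gives $0<w_i<10$ and $-5\le b(w_i)<1$. Up to symmetry five vertices remain, with the following values; a star denotes the solution of $b(w_1)=b(w_2)-2$.
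$$\begin{array}{c|ccccc}
(w_1,w_2)&(\rho,\rho)&(\rho,5)&(5,5)&(*,\rho)&(*,5)\\\hline
\rho=3&16&17.10\ldots&19&16.16&16.49\ldots\\
\rho=4&12&11.65\ldots&11.5&13.76&12.69\ldots
\end{array}$$
In each row the least value occurs only at $\tau^0$.
\medskip

CASE V. The core is $22$, $m$ is odd and $\rho\in\{1,2\}$.

Replace $f_5(w)$ by the smaller function $(w(5-w))^+$ and minimize subject to $t_i\le1.1$. A minimizer has the following properties.
\begin{itemize}
\item No letter $2$ tilts outward. Such a tilt costs $6$ per unit, and it saves at most $2$ at its back and $\f85\cdot2.44<4$ at its front.
\item The two letters $2$ do not both tilt inward. Decreasing both tilts by $\epsilon$ saves $6\epsilon$, leaves the middle term unchanged, and raises each boundary term by less than $3\epsilon$.
\item The remaining inward tilt $y$, say at the first boundary, is at most $\f43$. Otherwise decrease it to $\f43$, where the middle term vanishes, and use the same estimate.
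\item No boundary argument is negative. Otherwise decrease the corresponding $t_i$.
\end{itemize}
So the minimizer lies in the region
$$0\le y\le\tfrac43,\qquad0\le\lambda t_1\le w_1=\rho-\tfrac35y,\qquad0\le\lambda t_2\le w_2=\rho,$$
with $t_1t_2=0$ if $j=1$. There the modified function equals $F$ and is given by a concave quadratic polynomial. At a vertex, $y\in\{0,\f43\}$ and each $t_i$ is zero or maximal.

For $t_1=t_2=0$ the values at $y=0,\f43$ are $12,\ 8.96$ if $\rho=1$, and $16,\ 14.56$ if $\rho=2$. For $j\ge2$, making $t_i$ maximal adds $\f{551}{576}w_i^2-\f54w_i$. At $w_i=\f15,1,\f65,2$ this is $-0.21\ldots$, $-0.29\ldots$, $-0.12\ldots$, $1.32\ldots$. For $j=2$ there is a further term $\f12t_1t_2\ge0$, which is less than $0.02$ when $\rho=1$ and $y=\f43$. For $j=1$, making $t_i$ maximal adds $\f{35}{36}w_i^2-\f13w_1w_2$, which is negative only for $w_i=\f15$. In every case $\tau^0$ is the only best vertex.
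\medskip

It remains to find $c$. The estimates above bound $F(\tau)-\min F$ from below by a fixed positive multiple of the sum of the remote tilts. Deleting these tilts changes $F$ by at most a fixed multiple of the same sum. Without them, $F$ is one of finitely many functions of at most four variables. Each is concave on the cells of a polyhedral subdivision and has finitely many minimizers, so it grows at least linearly away from them. Together these facts give a constant $c$ independent of $j$. $\Box$

\section{The computation of $\om$ for large $m$}

In this section all implied constants are absolute; in particular they do not depend on $r$.

\begin{Lem}
If $m$ exceeds an absolute constant, every chain of least excess is a tilted optimal word with $\|\tau\|\le960$.
\end{Lem}

Proof. Since $\om\le16$, Proposition 4.1 gives $\delta\le960h$. For large $m$ it also shows that the base is an optimal word. We must exclude twins $[a,b-\epsilon]$, $[a+\epsilon',b]$. By symmetry let $\epsilon\ge\epsilon'$; note that $\epsilon=O(h)$.

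Replace the pair, periodically, by $[a,b]$. This changes the function $H$ of the chain into some $H-\varphi\in\mathcal F$. Outside the translates of $[a,b]$ we have $\varphi\ge0$. On $[a,b]$ we have $\varphi=O(\epsilon)$, and $\Lambda_H([a,b])=\epsilon+\epsilon'$. So the negative part of the first integral in (\ref{var}) is $O(\epsilon^2)$.

The point $z_i$ preceding $a$ is at distance at least $\f25-O(h)$ from $a$. It lies in an interval of length $O(h)$ which has $\Lambda_H$-mass at least $3$, and at whose right end $\varphi(s)=\epsilon(a-s)\ge\epsilon/3$. Either $\varphi\ge\epsilon/6$ on this interval, or $\varphi$ varies by at least $\epsilon/6$ on it. In both cases (\ref{var}) gives $E(H-\varphi)-E(H)\ge c'\epsilon^2/h-O(\epsilon^2)$ with an absolute $c'>0$. For large $m$ this contradicts the maximality of $H$. $\Box$
\medskip

For $m\ge9$, a tilted word with a core and $j\ge1$ letters $3$ has excess $\Om_h(\tau)-9\chi(j-1)$. Denote its value at $\tau^h$ by $\om_2$, $\om_{22}$ or $\om_4$, according to the core. Substitution in (\ref{Om}) gives Table 7.1, where $t,y,t_1,t_2$ are as in Notation 6.1 and
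$$\gamma(t)=(3\ell-6+3h)t-\tfrac14(1-h^2)t^2.$$

\begin{center}
\begin{tabular}{|l|l|}
\multicolumn{2}{c}{\textbf{Table 7.1}}\\
\multicolumn{2}{c}{\textit{The numbers $\om_2$, $\om_{22}$, $\om_4$}}\\\hline
$\tau^h=0$&$2\rho(\ell-\rho)$, plus $4\chi$ for the core $22$\\\hline
(A), $j\ge3$&$2\gamma(t_1)$\\
(A), $j=2$&$(6\ell-12+6\chi h)t_1-h(1-\chi h)t_1^2$\\\hline
(B)&$12t-ht^2+\chi(2+ht)^2$\\\hline
(C), $\rho=1$, $j\ge3$&$3y(1+ht_1)+\gamma(t_1)+\gamma(t_2)$\\
(C), $\rho=1$, $j=2$&$3y(1+ht_1)+\gamma(t_1)+\gamma(t_2)+\f12(1-h)^2t_1t_2$\\
(C), $\rho=1$, $j=1$&$3y(1+ht_1)+10t_1+\big(1+\f{2+h}5t_1\big)\big(4-\f{2-4h}5t_1\big)$\\
(C), $\rho=2$, $j\ge2$&$3y(1+ht_1)+\gamma(t_1)+6$\\
(C), $\rho=2$, $j=1$&$3y+6+\big(2-\f{3-2h}5y\big)\big(3+\f{3+3h}5y\big)$\\\hline
\end{tabular}
\end{center}

\begin{Thm}
There is an absolute constant $m_0$ such that, for all $m\ge m_0$ and all $r\ge3$,
$$\om(m,r)=\begin{cases}0&3\mid r,\\ 8\chi&r=4,\\ \om_2&r=3j+2,\ j\ge1,\\ \min(\om_{22},\om_4)&r=3j+4,\ j\ge1.\end{cases}$$
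In the last two cases the chains of least excess are, up to integer translation and reflection, the tilted words $\tau^h$ whose core gives this value. For $r=4$ they are the word $22$ and, if $m$ is even, the word $4$.
\end{Thm}

Proof. Theorem 5.1 covers $3\mid r$, and $r=4$ with $m$ even. Let $r\ge5$, $3\nmid r$, and take a chain of least excess. By Lemma 7.1 it is an optimal word with bounded $\|\tau\|$. Formula (\ref{Om}) then gives $\Om_h(\tau)=\Om_0(\tau)+O(h)$. Since $\Om_h(\tau)\le\Om_h(\tau^h)$, Lemma 6.1 shows, after a reflection if necessary, that $\tau=\tau^h+\Delta$ with $\|\Delta\|=O(h)$. We prove that $\Delta=0$.

At a junction $(k,k')$, with $\ell=k+k'$, let $d$ be the largest integer such that $d\le u(\tau^0)$ and $\ell\mid mk'+d$. Put $\zeta=u-d\ka/\ell$. Near $\tau^0$, the term of (\ref{Om}) containing $f_\ell$ equals $|\zeta|(\ka-|\zeta|)$. If $\zeta\ne0$ at $\tau^0$ for $h=0$, this is locally a polynomial. If $\zeta=0$ there, then also $\zeta=0$ at $\tau^h$ for $h=1/m$. Indeed, either the junction has no adjacent tilt, or it has two equal tilts pointing away from it, or $\zeta=0$ is one of the equations
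$$3(\ell-1)t_i=\ell-ht_i,\qquad8t=5-ht,\qquad3y=4-hy,$$
$$12t_1+3y=\rho(5+hy-ht_1),$$
which define $\tau^h$. Moreover $\tau^h$ and $\tau^0$ have the same signs, and $\|\tau^h-\tau^0\|=O(h)$. Comparing (\ref{Om}) junction by junction and using Lemma 6.1, we get
\begin{align*}
0\ge\Om_h(\tau^h+\Delta)-\Om_h(\tau^h)&=\Om_0(\tau^0+\Delta)-\Om_0(\tau^0)+O(h\|\Delta\|)\\
&\ge(c-O(h))\|\Delta\|.
\end{align*}
Hence $\Delta=0$ for large $m$.

Finally let $r=4$ and $m$ be odd; the excess is now $\Om_h$. For the word $4$ with tilt $t$ we have $\Om_0=24t+f_8(4+4t)\ge16$. For the word $22$, a tilt has cost $4$ and pushes $\f32,\f12$, so (\ref{chord}) gives $\Om_0\ge8$. Equality requires the pushes at each junction to have one direction and total $0$ or $2$. This means $\tau=0$ or $\tau=\pm(1,1)$. At the latter points $\zeta=0$ at both junctions for every $h$. So the argument above shows that a chain of least excess is one of these three. Their excesses are $8$, $8+4h$ and $8+4h$. $\Box$
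\medskip

REMARK 7.1. Some restriction on $m$ is necessary. For $(m,r)=(2,8)$ the word $2222$ has excess $2$, whereas $\om_2=7.12$.

\section{Computation of the diameter}

Combining Theorem 2.1 with (\ref{R}), we obtain the following.

\begin{Thm}
Let $\wtd M$ be $SU(n)/SO(n)$, $SU(n)$ or $SU(2n)/Sp(n)$, and let $\mu=1,2,4$ respectively. Let $n=mr$ with $m,r\ge2$, and let $M=\wtd M/\Z_r$ have $Ric=1/2$. Then $d(M)$ is given by (\ref{main}), where $\om$ is as in Theorems 5.1 and 7.1.
\end{Thm}

\begin{center}
\begin{tabular}{|c|c|c|}
\multicolumn{3}{c}{\textbf{Table 8.1}}\\
\multicolumn{3}{c}{\textit{The diameter of $\wtd M/\Z_r$ for $2<r<n$ when $Ric=1/2$}}\\\hline
$r$&$m=n/r$&$d(M)^2/(\mu\pi^2)$\\\hline
$3,6,9,\dots$&$m\ne3,5,7$&$\f16n^2+m^2-\f32\chi m$\\\hline
$4$&$m$ even or $m\ge m_0$&$\f7{32}n^2-\chi m$\\\hline
$5,8,11,\dots$&$m\ne3,5,7$&$\f16n^2+m^2-\f32\chi m-\f m{6r}(5m-45\chi+3\om)$\\\hline
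$7,10,13,\dots$&$m\ne3,5,7$&$\f16n^2+m^2-\f32\chi m-\f m{6r}(7m-63\chi+3\om)$\\\hline
any&$m=3,5,7$&$\f16n^2+\f56m^2-\f{m\om}{2r}$\\\hline
\end{tabular}
\end{center}

REMARK 8.1. The antipodal set of the origin is the image under the exponential map of the orbits $Ad(K)(\pi\sqrt{-1}x)$, where $x$ runs over the farthest points of $P_\G$. Proposition 2.1 reads these points off the chains of least excess. For example, if $3\mid r$ and $m\ne3,5,7$, there are exactly two of them:
$$x_\pm=\f3r\sum_{i=1}^{r/3}e_{3mi\pm m/2},$$
where $e_{j+1/2}$ means $\f12(e_j+e_{j+1})$. In particular, when $6\mid n$ the farthest points for $SU(n)/\Z_3$ are $e_{n/6}$ and $e_{5n/6}$, and the diameter is $\f{\sqrt5}3\pi n$.
\medskip

REMARK 8.2. The lattice $A_{n-1}^r$ is the union of the cosets $e_j+A_{n-1}$ with $m\mid j$. Each coset is an orbit of the affine Weyl group, so $e_j$ is a point of it nearest to any given $x\in\triangle$. The cyclic shift $e_j\mapsto e_{j+m}$ is an isometry of $\triangle$. Hence $R$ is the covering radius of $A_{n-1}^r$, and Theorems 5.1 and 7.1 apply to it without change. For instance, if $3\mid r$ and $m\ne3,5,7$, its square is
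$$\f n{12}+\f n{2r^2}-\f{3\chi}{4r}.$$

\end{document}
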